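\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{{\overline p}}
\newcommand{\q}{{\overline q}}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gm}{\mathfrak m}
\newcommand{\tN}{\widetilde N}
\newcommand{\crC}{\mathscr C}
\newcommand{\crD}{\mathscr D}
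\newcommand{\crH}{\mathscr H}
\newcommand{\crN}{\mathscr N}
\newcommand{\crR}{\mathscr R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ind}{ind}

\title{Duality for intersection homology over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saralegi-Aranguren and Tanr\'e proved that, over a principal ideal domain, the blown-up cochains of an oriented pseudomanifold and the linear dual of its intersection chains are Verdier dual to each other. We determine all the commutative rings $R$ over which this theorem is true: the annihilator in $R$ of each integer has to be totally reflexive. This holds for every integral domain and every Gorenstein ring of dimension at most two. It fails for a ring with eight elements and for a Gorenstein ring of dimension three. We also determine the rings over which all pseudomanifolds satisfy Goresky--MacPherson duality, and the compact pseudomanifolds which satisfy these dualities over all rings.

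The method is to regard intersection chains as a functor of the coefficient group. It also gives a form of Poincar\'e duality which needs no hypothesis on the links or on the coefficients. For a compact oriented pseudomanifold, the intersection pairing identifies integral intersection homology with the linear forms on the complementary intersection homology which are natural in the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{quote}
Pseudomanifolds are topological, stratified and paracompact. Perversities are arbitrary integer valued functions of the singular strata. Definitions are given in Section~\ref{sec:back}.
\end{quote}

Let $X$ be a compact oriented pseudomanifold of dimension $n$ and let $\p$, $D\p$ be complementary perversities. Goresky and MacPherson \cite{GM1,GM2} showed that the intersection pairing
\begin{equation}\label{eq:GM}
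\gH^{\p}_{n-k}(X;R)\otimes \gH^{D\p}_{k}(X;R)\to R
\end{equation}
is non-singular when $R$ is a field; see \cite{FM} for general perversities. This is false for $R=\Z$, even modulo torsion. Goresky and Siegel \cite{GS} recover an integral duality by excluding some torsion from the homology of the links. Friedman \cite[Section 9]{F1} gives conditions of the same kind on the space for Noetherian rings of finite cohomological dimension. In \cite{F3}, he obtains a duality for all pseudomanifolds over a principal ideal domain, by enlarging the notion of perversity.

Another approach uses the complex $\tN^*_{\p}$ of blown-up cochains of Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST4}. Over every commutative ring, the cap product with the fundamental class identifies its cohomology with intersection homology \cite{CST2,ST1}. To obtain pairings, one has to compare it with the linear dual $\gC^*_{\p}$ of the intersection chains. Write $D$ for the Verdier dual, that is, for homomorphisms into an injective resolution of $R$. The cap product defines two maps,
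$$
\crC_{\p}\colon \gC^{\star}_{\p}(X;R)\to (D\tN^*_{\p,c}(X;R))_{n-\star}
\quad\text{and}\quad
\crN_{\p}\colon \tN^{\star}_{\p}(X;R)\to (D\gC^*_{\p,c}(X;R))_{n-\star}.
$$
The main theorem of Saralegi-Aranguren and Tanr\'e \cite[Theorem 2.2]{ST} states that both are quasi-isomorphisms if $X$ is separable and oriented and $R$ is a \emph{principal ideal domain}. (See also \cite{CST5} for $\crN_{\p}$ in the PL case.) To our knowledge, this range of coefficients has not been enlarged since.

In view of \cite{CST2,ST1}, one may expect the theorem to hold over every commutative ring. \emph{Our first result shows that it does not, and gives its exact range.} Set $R[m]=\{r\in R\mid mr=0\}$ and $W^\vee=\Hom_R(W,R)$. We call an $R$-module $W$ \emph{totally reflexive} if $W\to W^{\vee\vee}$ is bijective and $\Ext^i_R(W,R)=\Ext^i_R(W^\vee,R)=0$ for all $i\geq1$. These are the conditions of Auslander and Bridger \cite{AB}, without any finiteness assumption. Let $L_m$ be a $3$-dimensional lens space with fundamental group $\Z/m$.

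\begin{maintheorem}[Theorem~\ref{thm:rings}]\label{thm:A}
For a commutative ring $R$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item The maps $\crC_{\p}$ and $\crN_{\p}$ are quasi-isomorphisms for every $R$-oriented pseudomanifold and every perversity.
\item They are quasi-isomorphisms for the suspensions $\Sigma L_m$, $m\geq2$, with the middle perversity.
\item The ideal $R[m]$ is totally reflexive for every integer $m\geq2$.
\end{enumerate}
\end{maintheorem}

Condition (3) holds for all integral domains, all rings without additive torsion, all algebras over a field and all Gorenstein rings of dimension at most two. The bound two is optimal, see Section~\ref{sec:examples}.

At the level of complexes, the pairing \eqref{eq:GM} corresponds to the composite $\crD_{\p}=\crC_{D\p}\circ\chi_{\p}$, where $\chi_{\p}\colon\tN^*_{\p}\to\gC^*_{D\p}$ is the canonical comparison map. The mapping cone of $\chi_{\p}$ is the \emph{peripheral complex} of \cite{GS,ST}. \emph{The second result is the exact range of the theorem of Goresky and MacPherson.}

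\begin{maintheorem}[Theorem~\ref{thm:rings}]\label{thm:B}
Let $R$ be a commutative ring. The map
$$\crD_{\p}\colon\tN^{\star}_{\p}(X;R)\to (D\tN^*_{D\p,c}(X;R))_{n-\star}$$
is a quasi-isomorphism for every $R$-oriented pseudomanifold and every perversity if, and only if, $\Ext^i_R(R/mR,R)=0$ for all $m\geq2$ and all $i\geq1$. All the peripheral complexes are acyclic if, and only if, these modules vanish for $i=1,2$.
\end{maintheorem}

For the self-injective rings $\Z/N$, the corresponding duality of Deligne sheaves is familiar to specialists, cf.\ \cite{BBD}, and we claim no novelty in that case.

\emph{Next, we give a duality which always holds.} Intersection homology does not satisfy the universal coefficient formula, see \cite{GS} and \cite[Section 3]{F2}. So the functor $G\mapsto\gH_*^{\p}(X;G)$ contains more than its value on $\Z$. This extra information is exactly what is missing in \eqref{eq:GM}. We write $\Nat$ for the group of natural transformations.

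\begin{maintheorem}[Theorem~\ref{thm:theta} and Corollary~\ref{cor:PD}]\label{thm:C}
Let $X$ be a pseudomanifold of dimension $n$, $\p$ a perversity and $M$ an abelian group. The cap product induces a quasi-isomorphism
$$\tN^*_{\p}(X;M)\to\Nat\big(\gC_*^{D\p}(X;-),\,M\otimes-\big).$$
If $X$ is compact and $\Z$-oriented, the intersection pairing induces isomorphisms
$$\gH^{\p}_{n-k}(X;M)\xrightarrow{\ \cong\ }\Nat\big(\gH_k^{D\p}(X;-),\,M\otimes-\big).$$
\end{maintheorem}

The last formula has no $\Ext$ term and does not discard the torsion. It says that the two intersection homology functors are exchanged by the duality of Auslander, Gruson and Jensen \cite{A2,GJ}.

These results rest on the structure of the functor $\gC_*^{\p}(X;-)$, studied in Section~\ref{sec:structure}. For compact $X$, we obtain a bounded complex $Q_{\p}$ of finitely generated abelian groups, \emph{not free in general}, such that
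$$\gH_k^{\p}(X;G)\cong H_k(\Hom(Q_{\p},G))\quad\text{and}\quad\crH^k_{D\p}(X;G)\cong H^k(G\otimes Q_{\p})$$
for all $G$. Let $T_{\p}$ be its torsion subcomplex. Up to a shift, it computes the integral peripheral cohomology, so that Poincar\'e duality over $\Z$ means that $T_{\p}$ is acyclic. \emph{Finally, we fix the space and let the ring vary.}

\begin{maintheorem}[Theorem~\ref{thm:spaces}]\label{thm:D}
Let $X$ be a compact $\Z$-oriented pseudomanifold. Any given one of the maps $\crC_{\p}$, $\crN_{\p}$, $\chi_{D\p}$, $\crD_{D\p}$ is a quasi-isomorphism over all commutative rings if, and only if, $T_{\p}$ is contractible. This is also equivalent to the universal coefficient formula for $\gH_*^{\p}(X;-)$.
\end{maintheorem}

Theorem~\ref{thm:C} is proved in Section~\ref{sec:natural}, Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:rings}, and Theorem~\ref{thm:D} in Section~\ref{sec:torsion}. Section~\ref{sec:examples} contains the examples.

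\medskip
\paragraph{\bf Notations and conventions}
Rings are commutative with unit, and are not assumed Noetherian. The letters $G$, $M$ denote abelian groups; $\Hom$ and $\otimes$ without subscript are taken over $\Z$. Signs which depend only on degrees are omitted in the definitions of evaluation maps. The open cone on $L$ is $\rc L=L\times[0,1[\,/\,L\times\{0\}$, with apex $\tv$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:back}

\begin{quote}
We state the known results used in the proofs, define the four duality maps over any ring, and collect some algebra of additive functors.
\end{quote}

\subsection{\tt Pseudomanifolds and intersection chains}
We use the definitions of \cite[Section 1]{ST}. A pseudomanifold $X$ of dimension $n$ is filtered by closed subsets $X_0\subseteq\dots\subseteq X_n=X$. Its strata are the components of the manifolds $X_a\setminus X_{a-1}$, and are called regular if $a=n$. Each point $x$ is the centre of a \emph{chart} $N$. If $x$ is regular, $N\cong\R^n$. Otherwise $N\cong\R^a\times\rc L$ and $x=(0,\tv)$, with $L$ a compact pseudomanifold of dimension $n-a-1$; we then set $N'=\R^a\times(\rc L\setminus\{\tv\})$.

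As $X$ is paracompact, it is metrizable \cite[Proposition 1.11]{CST3}, and its connected components are open and second countable. The sources and targets of $\crC_{\p}$, $\crN_{\p}$, $\chi_{\p}$, $\crD_{\p}$ and of the first map of Theorem~\ref{thm:C} are products indexed by the components. \emph{We may therefore suppose that $X$ is second countable, and do so from now on.}

A perversity $\p$ is an integer valued function on the strata, zero on the regular ones. Its complement is given by $D\p(S)=\codim S-2-\p(S)$ on singular strata. The \emph{weight} of a point $x$ of a stratum $S$ is $w(x)=\codim S-\p(S)$.

A singular simplex $\sigma\colon[e_0,\dots,e_k]\to X$ is \emph{filtered} if each $\sigma^{-1}(X_a)$ is empty or is a front face $[e_0,\dots,e_j]$. Then $\sigma(y)$ lies in the stratum of $v_i=\sigma(e_i)$, where $i$ is the index of the last non-zero barycentric coordinate of $y$. The simplex is \emph{regular} if $v_k$ is regular. It is \emph{allowable} if it is regular and
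\begin{equation}\label{eq:allow}
w(v_i)\leq k-i\qquad\text{for }0\leq i\leq k.
\end{equation}
This is the usual inequality $\|\sigma\|_S\leq k-\codim S+\p(S)$, because $\|\sigma\|_S$ is the largest $i$ with $v_i\in S$. Let $\gd$ be the boundary operator on filtered chains modulo non-regular simplices. The complex $\gC_*^{\p}(X;G)$ consists of the chains $\xi$ with coefficients in $G$ such that $\xi$ and $\gd\xi$ are combinations of allowable simplices. Its homology is $\gH_*^{\p}(X;G)$. For $U$ open, $\gC_*^{\p}(X,U;G)$ is the quotient by $\gC_*^{\p}(U;G)$. We use the following properties, see \cite{CST3}, \cite[Section 1.3]{CST2} and \cite[Section 2]{ST1}.

\begin{enumerate}[({H}1)]
\item For open subsets $U$, $V$, the inclusion $\gC_*^{\p}(U;G)+\gC_*^{\p}(V;G)\subset\gC_*^{\p}(U\cup V;G)$ is a quasi-isomorphism. This gives excision and Mayer--Vietoris sequences.
\item The projection $\R\times X\to X$ induces an isomorphism on $\gH_*^{\p}$. For a chart $N$ centred on a singular stratum $S$, the map $\gH_k^{\p}(N';G)\to\gH_k^{\p}(N;G)$ is bijective if $k\leq D\p(S)$, and its target is zero otherwise.
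\item The complex $\gC_*^{\infty,\p}(X;G)$ of locally finite intersection chains is the inverse limit of the complexes $\gC_*^{\p}(X,X\setminus K;G)$, for $K$ compact.
\end{enumerate}

\subsection{\tt Blown-up cohomology and products}
We refer to \cite[Section 1.4]{ST} for the construction of $\tN^*_{\p}(X;R)$ and of its subcomplex $\tN^*_{\p,c}(X;R)$ of cochains with compact supports. The cohomology of the first one is $\crH^*_{\p}(X;R)$. We only need the following facts, which hold for every ring $R$.

\begin{enumerate}[(B1)]
\item For open subsets $U$, $V$, restriction is a quasi-isomorphism from $\tN^*_{\p}(U\cup V)$ to the homotopy fibre of $\tN^*_{\p}(U)\oplus\tN^*_{\p}(V)\to\tN^*_{\p}(U\cap V)$ \cite[Theorems B and C]{CST4}.
\item In the absence of singular strata, $\tN^*_{\p}$ is the singular cochain complex. For a chart $N$ centred on a singular stratum $S$, the restriction $\crH^k_{\p}(N)\to\crH^k_{\p}(N')$ is bijective if $k\leq\p(S)$, and its source is zero otherwise \cite[Theorems D and E]{CST4}.
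\item There is a cap product $\tN^i_{\p}(X)\otimes\gC_j^{\q}(X)\to\gC_{j-i}^{\p+\q}(X)$, defined simplex by simplex and extending the usual one, with $\gd(\omega\frown\xi)=d\omega\frown\xi+(-1)^i\omega\frown\gd\xi$ \cite[Propositions 6.6 and 6.7]{CST4}.
\item If $X$ is $R$-oriented and $\gamma_X\in\gC_n^{\infty,\overline0}(X;R)$ represents the fundamental class, then $-\frown\gamma_X$ gives quasi-isomorphisms $\tN^*_{\p,c}(X)\to\gC_{n-*}^{\p}(X)$ \cite[Theorem B]{CST2} and $\tN^*_{\p}(X)\to\gC_{n-*}^{\infty,\p}(X)$ \cite[Theorem 3.1]{ST1}.
\end{enumerate}

A blown-up intersection cochain is a family of coefficients subject to linear equations over $\Z$. So $\tN^*_{\p}(X;M)$ is defined for any abelian group $M$ and is additive in $M$. Likewise, the cap product is given by a bilinear formula over $\Z$, and pairs coefficients $M$ and $G$ into coefficients $M\otimes G$. Properties (B1)--(B3), and (B4) for an integral cycle $\gamma_X$, remain true for such coefficients. Indeed, $M$ is an additive direct summand of the square-zero extension $\Z\oplus M$, and $M$, $G$, $M\otimes G$ are summands of the ring $(\Z\oplus M)\otimes(\Z\oplus G)$.

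For the perversity $\p+D\p$, singular points have weight $2$, so allowable $1$-simplices avoid them. Hence the sum of coefficients $\varepsilon\colon\gC_0^{\p+D\p}(X;G)\to G$ vanishes on boundaries.

\begin{lemma}[{\cite[Proposition 13.2]{CST4}}]\label{lem:MV}
Let $\Phi$ be a natural transformation between two contravariant functors from the open subsets of $X$ to graded abelian groups. Suppose that
\begin{enumerate}[\rm(i)]
\item both functors have Mayer--Vietoris sequences, compatible with $\Phi$;
\item if $\Phi$ is bijective on each member of a disjoint family, it is bijective on the union;
\item $\Phi$ is bijective on the charts $N\cong\R^n$ contained in a regular stratum;
\item for a chart $N$ centred at a singular point, if $\Phi$ is bijective on $N'$, it is bijective on $N$.
\end{enumerate}
Then $\Phi$ is bijective on $X$.
\end{lemma}

\subsection{\tt The duality maps}
Let $R\to I^*$ be an injective resolution. For a complex $A$ of $R$-modules, let $DA=\Hom_R(A,I^*)$, totalized with products. The functor $D$ preserves quasi-isomorphisms and sends injections to surjections. There are canonical maps
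$$\iota\colon A^\vee\to DA\qquad\text{and}\qquad\beta\colon A\to A^{\vee\vee}\to D(A^\vee).$$
Set $\gC^*_{\p}(X;R)=\gC_*^{\p}(X;R)^\vee$ and $\gC^*_{\p,c}(X;R)=\varinjlim_K\gC_*^{\p}(X,X\setminus K;R)^\vee$. For an $R$-oriented $X$, we define
\begin{align}
\crC_{\p}&\colon\gC^*_{\p}(X;R)\xrightarrow{\ \iota\ }D\gC_*^{\p}(X;R)\xrightarrow{D(-\frown\gamma_X)}D\tN^*_{\p,c}(X;R),\label{eq:C}\\
\crN_{\p}&\colon\tN^*_{\p}(X;R)\xrightarrow{-\frown\gamma_X}\gC_*^{\infty,\p}(X;R)\xrightarrow{\ \varprojlim_K\beta\ }D\gC^*_{\p,c}(X;R).\label{eq:N}
\end{align}
These are the two adjoints of $(c,\omega)\mapsto c(\omega\frown\gamma_X)$. We also define $\chi_{\p}\colon\tN^*_{\p}(X;R)\to\gC^*_{D\p}(X;R)$ by $\chi_{\p}(\omega)(\xi)=\varepsilon(\omega\frown\xi)$, and $\crD_{\p}=\crC_{D\p}\circ\chi_{\p}$. If $R$ is a principal ideal domain, resolved by means of its field of fractions, these are the four maps of \cite{ST}.

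\subsection{\tt Functors of the coefficients}
Let $\cF$ be the category of additive endofunctors of abelian groups which preserve filtered colimits. Such a functor is determined by its restriction to finitely generated groups. The category $\cF$ is abelian, and exactness is tested on each group.

For $A$ finitely generated, set $h_A=\Hom(A,-)$. The Yoneda lemma gives $\Nat(h_A,F)=F(A)$, so the $h_A$ are projective generators. Therefore, \emph{the projective objects of $\cF$ are the direct summands of direct sums of functors $h_{\Z}$ and $h_{\Z/m}$.} Note that $h_{\Z/m}(R)=R[m]$.

A functor $F$ is \emph{coherent} if it is the cokernel of a map $h_B\to h_A$. This map comes from a homomorphism $A\to B$. If $C$ is the cokernel of the latter, we get a projective resolution
\begin{equation}\label{eq:res}
0\to h_C\to h_B\to h_A\to F\to0.
\end{equation}
Coherent functors are closed under kernels, cokernels and extensions \cite{A1}, hence also under retracts. (For their use in the study of cohomology with varying coefficients in algebraic geometry, see \cite{Ha2}.)

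A chain complex in $\cF$ is called \emph{projective} if it is bounded below and has projective terms. It is called \emph{finite} if it is of the form $h_Q$, for a bounded cochain complex $Q$ of finitely generated groups. In the derived category $\mathbf D(\cF)$, morphisms with projective source are homotopy classes of chain maps. Let $\cT\subset\mathbf D(\cF)$ be the full subcategory of complexes whose homology is coherent and zero in almost all degrees. It is triangulated and closed under retracts. Finally, for an object or a complex $P$ of $\cF$, we set
$$P^\sharp(M)=\Nat(P,M\otimes-),\qquad\text{so that}\quad h_A^\sharp(M)=M\otimes A.$$

\begin{lemma}\label{lem:alg}
Let $P$ be a chain complex in $\cF$.
\begin{enumerate}[\rm(a)]
\item If $P\in\cT$, then $P$ is isomorphic in $\mathbf D(\cF)$ to a finite complex. If $P$ is also projective, it is homotopy equivalent to it.
\item If $P\in\cT$ is projective, the canonical map $H^k(P^\sharp(M))\to(H_kP)^\sharp(M)$ is bijective.
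\item Suppose that $P$ is zero in negative degrees, has coherent homology, and that $P_0,\dots,P_j$ are projective. Then the functor of cycles $Z_jP$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The objects isomorphic to a finite complex form a triangulated subcategory. It contains the coherent functors by \eqref{eq:res}, hence all of $\cT$ by successive truncations.

(b) Applying $\Nat(-,M\otimes-)$ to the resolution \eqref{eq:res} gives the exact sequence $M\otimes A\to M\otimes B\to M\otimes C$. So $\Ext^1_{\cF}(F,M\otimes-)=0$ for coherent $F$, and $F\mapsto F^\sharp(M)$ is exact on coherent functors. This proves (b) for finite complexes, which is enough by (a).

(c) We have $Z_0=P_0$ and exact sequences $0\to Z_i\to P_i\to Z_{i-1}\to H_{i-1}\to0$. By \eqref{eq:res}, $H_{i-1}$ has projective dimension at most two. The result follows by induction on $i$.
\end{proof}

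%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intersection chains as functors of the coefficients}\label{sec:structure}

\begin{quote}
Over a principal ideal domain, intersection chains are free, and have finitely generated homology in the compact case. We prove two substitutes for these properties, valid for all coefficients at once. No orientation is needed here.
\end{quote}

We fix a perversity $\p$ and write $\gC(X)$ for $G\mapsto\gC_*^{\p}(X;G)$. In each degree, this is the kernel of a map $A\otimes G\to B\otimes G$ induced by a homomorphism of free abelian groups. So $\gC(X)$ and $\gC(X,U)$ are complexes in $\cF$. For a compact subset $K$, we set $E(K)=\gC(X,X\setminus K)$.

\subsection{\tt Finiteness}
The next statement is an analogue of Wilder's finiteness theorem, see \cite[II.17]{Br}.

\begin{proposition}\label{prop:finite}
Let $K$, $K'$ be compact subsets of $X$, with $K$ in the interior of $K'$. Then $E(K')\to E(K)$ factors in $\mathbf D(\cF)$ through an object of $\cT$. In particular, $\gC(X)\in\cT$ if $X$ is compact, and $\gC(N)\in\cT$ for every chart $N$.
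\end{proposition}

\begin{proof}
For compact $X$, the first assertion with $K=K'=X$ makes $\gC(X)$ a retract of an object of $\cT$, so $\gC(X)\in\cT$. We argue by induction on $n=\dim X$, and may thus assume $\gC(L)\in\cT$ for all links $L$. By (H2), the complexes of $\R^n$, $\R^{a+1}\times L$ and $\R^a\times\rc L$ belong to $\cT$.

Let $N=\R^a\times\rc L$ be a chart centred at $x$. For $0<r<1$, let $B_r$ be the product of $[-r,r]^a$ with the closed cone of radius $r$. These sets form a basis of compact neighbourhoods of $x$. The complement $N\setminus B_r$ is the union of the $2a+1$ open sets
$$\{y\in\R^a\mid\pm y_i>r\}\times\rc L\qquad\text{and}\qquad\R^a\times L\times\,]r,1[.$$
Each non-empty intersection of some of them is of the form $\R^a\times\rc L$ or $\R^{a+1}\times L$. By (H1), we get $\gC(N\setminus B_r)\in\cT$ and then $E(B_r)\in\cT$. The same holds at a regular point, with the cone factor omitted.

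Let $\cV=\mathbf D(\cF)/\cT$ be the Verdier quotient. For a compact subset $A\subset X$, set
$$u^j(A)=\varinjlim_{A'}\Hom_{\cV}\big(E(K'),E(A')[j]\big),$$
where $A'$ runs over the compact neighbourhoods of $A$. By (H1), there are natural triangles
$$E(A_1'\cup A_2')\to E(A_1')\oplus E(A_2')\to E(A_1'\cap A_2')\xrightarrow{+1}.$$
The sets $A_1'\cup A_2'$ and $A_1'\cap A_2'$ are cofinal among the neighbourhoods of $A_1\cup A_2$ and $A_1\cap A_2$. Hence $u^*$ has Mayer--Vietoris sequences for pairs of compact subsets.

We claim that $u^*(A)=0$ for all $A$. The compact metrizable space $A$ is a countable union of compact subsets of Euclidean spaces of dimension at most $n$. By the sum theorem \cite[Chapter III]{HW}, its inductive dimension $\ind A$ is at most $n$. We use induction on $\ind A$, starting from $A=\emptyset$.

Let $z\in u^j(A)$ be represented on $A'$. Each $x\in A$ has a neighbourhood $B_r\subset A'$, and $E(B_r)=0$ in $\cV$. So $z$ vanishes on every compact subset of $A$ interior to $B_r$. We can therefore cover $A$ by relatively open sets $V_1,\dots,V_s$ such that $z$ vanishes on each $\overline V_i$ and the frontier $\partial V_i$ in $A$ satisfies $\ind\partial V_i<\ind A$. Set $A_i=\overline V_1\cup\dots\cup\overline V_i$. Then $A_i$ is the union of the compact sets $A_{i-1}\setminus V_i$ and $\overline V_i$, whose intersection lies in $\partial V_i$. By the induction hypothesis, the map
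$$u^j(A_i)\to u^j(A_{i-1}\setminus V_i)\oplus u^j(\overline V_i)$$
is injective. So $z$ vanishes successively on $A_1,\dots,A_s=A$, which proves the claim.

In particular, the identity of $E(K')$ is zero in $u^0(K)$. Hence $E(K')\to E(K)$ is zero in $\cV$. A morphism which is zero in $\cV$ factors through an object of $\cT$ \cite[Lemma 2.1.26]{Ne}.
\end{proof}

\subsection{\tt Projectivity}

\begin{theorem}\label{thm:proj}
For every open subset $U\subset X$, possibly empty, and every $k$, the functor $\gC_k(X,U)$ is projective in $\cF$. Consequently, for any ring $R$, the module $\gC_k^{\p}(X,U;R)$ is a direct summand of a direct sum of copies of $R$ and of ideals $R[m]$.
\end{theorem}

The proof needs some auxiliary complexes. Let $\tau$ be a filtered simplex of $X$, or the empty simplex, of dimension $-1$. We denote by $S_\tau X$ the simplicial set whose $k$-simplices are the filtered simplices of dimension $\dim\tau+1+k$ with front face $\tau$. Faces and degeneracies act on the last $k+1$ vertices. We call the images of these vertices $v_0,\dots,v_k$, and use them to define regular and allowable simplices of $S_\tau X$ as in \eqref{eq:allow}. This gives an intersection complex $\gC(S_\tau X)$ in $\cF$, with cycles $Z_k(S_\tau X)$, and $\gC(S_\emptyset X)=\gC(X)$. If the image of $\tau$ is not contained in $U$, we set $S_\tau U=\emptyset$.

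A simplicial map between such simplicial sets which preserves the strata of the vertices induces a map of intersection complexes. A simplicial homotopy with this property induces a chain homotopy. To see it, let $\Pi$ be the usual prism operator. The sequence of strata of each term of $\Pi\sigma$ is that of $\sigma$ with one entry repeated. So $\Pi$ preserves non-regular chains and, by \eqref{eq:allow}, allowable chains. The formula $\gd\Pi+\Pi\gd=g_*-f_*$ then shows that it preserves intersection chains.

\begin{lemma}\label{lem:slice}
Let $\rho$ be a non-empty filtered simplex of $X$.
\begin{enumerate}[\rm(a)]
\item If $\rho$ lies in an open set $U$, then $\gC(S_\rho U)\to\gC(S_\rho X)$ is a quasi-isomorphism.
\item The complex $\gC(S_\rho X)$ has coherent homology.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $X$ is conically stratified over the poset $\{0<\dots<n\}$, and $S_\emptyset X$ is its simplicial set of exit paths. By a theorem of Lurie \cite[Theorem A.6.4]{HA}, $S_\emptyset X$ is a quasi-category. Moreover, $S_\rho X$ is its slice under $\rho$. Let $x$ be the last vertex of $\rho$. The inclusion of the last vertex of a simplex is right anodyne, so the forgetful map
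\begin{equation}\label{eq:triv}
S_\rho X\to S_xX
\end{equation}
is a trivial Kan fibration \cite[Proposition 2.1.2.5]{HTT}. It is thus a fibrewise homotopy equivalence. Fibrewise maps and homotopies preserve the strata of the vertices, so \eqref{eq:triv} induces a homotopy equivalence of intersection complexes. This applies also to $U$, and we are reduced to the case $\rho=x$.

(a) Let $0<t\leq1$. For $\sigma\colon[e,e_0,\dots,e_k]\to X$ in $S_xX$ and a monotone map $\alpha\colon\{0,\dots,k\}\to\{0,1\}$, set $H(\sigma,\alpha)=\sigma\circ\lambda_\alpha$. Here $\lambda_\alpha$ is the affine map which fixes $e$, fixes $e_i$ if $\alpha(i)=0$, and sends $e_i$ to $(1-t)e+te_i$ if $\alpha(i)=1$. It preserves the index of the last non-zero barycentric coordinate. So $H$ is a simplicial homotopy which preserves the strata of the vertices. It joins the identity to the precomposition $f_t$ with the homothety of centre $e$ and ratio $t$, and it preserves $S_xU$. Hence $f_t$ induces the identity on the homology of $\gC(S_xX)/\gC(S_xU)$. But $f_t$ sends any given chain into $S_xU$ when $t$ is small. So this homology is zero.

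(b) By (a), we may replace $X$ by a chart $N$ centred at $x$. Let $z\mapsto s\cdot z$, $s\in[0,1]$, be the radial contraction of $N$ onto $x$; it preserves the strata for $s>0$. For a filtered simplex $\sigma$ of $N$, the formula
$$(\kappa\sigma)((1-s)e+sy)=s\cdot\sigma(y)$$
defines a filtered simplex with an additional first vertex, sent to $x$. This gives a simplicial section $\kappa$ of the forgetful map $\pi\colon S_xN\to S_\emptyset N$.

Let $\eta$ be the constant edge at $x$. The same formula defines $\kappa'\colon S_xN\to S_\eta N$. Let $d_0,d_1\colon S_\eta N\to S_xN$ delete the first and the second vertex of $\eta$, respectively. Then $d_0\kappa'=\id$ and $d_1\kappa'=\kappa\pi$. The map $d_0$ is of the form \eqref{eq:triv}, so it is bijective in intersection homology. The degeneracy which doubles the vertex $x$ is a section of both $d_0$ and $d_1$. It follows that $d_0$ and $d_1$ agree in intersection homology, and that $\kappa\pi$ induces the identity. Thus $\gC(S_xN)$ is quasi-isomorphic to $\gC(N)$, which lies in $\cT$ by Proposition~\ref{prop:finite}.
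\end{proof}

The second lemma sorts the simplices of a chain according to their ``bad face''. This device is due to Chataur, Saralegi-Aranguren and Tanr\'e, see \cite[Appendix A]{CST1} and \cite{CST3}. We say that an $r$-simplex $\rho$ of $S_\tau X$ is \emph{$k$-critical} if
$$0\leq r\leq k-2,\qquad w(v_r)=k-r\qquad\text{and}\qquad w(v_i)<k-i\ \text{ for }i<r.$$
We write $r=r(\rho)$. Note that $\rho$ is itself a non-empty filtered simplex of $X$.

\begin{lemma}\label{lem:bad}
There is a decomposition in $\cF$, compatible with the inclusions of open subsets,
$$\gC_k(S_\tau X)\cong(\Z[\Omega]\otimes-)\ \oplus\bigoplus_{\rho\ k\text{-critical}}Z_{k-r(\rho)-1}(S_\rho X),$$
where $\Omega$ is the set of allowable $k$-simplices of $S_\tau X$ without $k$-critical front face.
\end{lemma}

\begin{proof}
Condition \eqref{eq:allow} says that each vertex $v$ is followed by at least $w(v)$ vertices. Let $\sigma$ be an allowable $k$-simplex. In the face $\partial_j\sigma$, the vertices $v_i$ with $i<j$ lose one successor and the others lose none.

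If $\sigma\in\Omega$, then $w(v_i)<k-i$ for all $i\leq k-2$. Moreover $w(v_{k-1})=0$ if $\partial_k\sigma$ is regular. So all the regular faces of $\sigma$ are allowable.

Otherwise, $\sigma$ has a unique $k$-critical front face $\rho$; let $r=r(\rho)$. The faces $\partial_j\sigma$ with $j\leq r$ are allowable. In a face $\partial_j\sigma$ with $j>r$, the vertex $v_r$ is the first one which violates \eqref{eq:allow}. Such a face is thus not allowable, and it determines $\rho$.

Write an allowable chain as $\xi=\xi_\Omega+\sum_\rho\xi_\rho$ accordingly. Non-allowable faces coming from different $\rho$ cannot cancel. So $\gd\xi$ is allowable if, and only if, $\sum_{j>r(\rho)}(-1)^j\partial_j\xi_\rho=0$ modulo non-regular simplices, for each $\rho$. Now the allowable $k$-simplices of $S_\tau X$ with front face $\rho$ are exactly the allowable $(k-r(\rho)-1)$-simplices of $S_\rho X$. The previous equation says that $\xi_\rho$ is a cycle of $S_\rho X$.
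\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
We prove by induction on $k$ that $\gC_k(S_\tau X)/\gC_k(S_\tau U)$ is projective for all $\tau$ and all $U$. By Lemma~\ref{lem:bad}, this functor is a direct sum of copies of $h_\Z$ and of functors $Z_j(S_\rho X)/Z_j(S_\rho U)$, with $\rho$ non-empty and $j<k$.

If $\rho$ does not lie in $U$, the latter functor is $Z_j(S_\rho X)$. It is projective by Lemma~\ref{lem:alg}(c), whose hypotheses are given by the induction and Lemma~\ref{lem:slice}(b).

If $\rho$ lies in $U$, the complex $P=\gC(S_\rho X)/\gC(S_\rho U)$ is acyclic by Lemma~\ref{lem:slice}(a), and $P_0,\dots,P_j$ are projective by induction. So $Z_jP$ is projective. The injection $Z_j(S_\rho X)/Z_j(S_\rho U)\to Z_jP$ is onto, because each cycle of $P$ is a boundary. This ends the induction.

For the last assertion, note that $F(R)$ is an $R$-module, naturally in $F\in\cF$.
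\end{proof}

\begin{corollary}\label{cor:Q}
If $X$ is compact, there is a bounded cochain complex $Q_{\p}$ of finitely generated abelian groups, unique up to homotopy equivalence, with a homotopy equivalence $\gC_*^{\p}(X;G)\simeq\Hom(Q_{\p},G)$ whose maps and homotopies are natural in $G$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:finite}, Theorem~\ref{thm:proj} and Lemma~\ref{lem:alg}(a). Uniqueness follows from the Yoneda lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poincar\'e duality with natural pairings}\label{sec:natural}

\begin{quote}
We identify blown-up cochains with the linear forms on intersection chains which are natural in the coefficients, and deduce Theorem~\ref{thm:C}.
\end{quote}

For $\omega\in\tN^k_{\p}(X;M)$ and $\xi\in\gC_k^{D\p}(X;G)$, set
$$\theta(\omega)(\xi)=\varepsilon(\omega\frown\xi)\in M\otimes G.$$
This expression is natural in $G$, and (B3) gives $\theta(d\omega)=-(-1)^k\theta(\omega)\circ\gd$.

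\begin{theorem}\label{thm:theta}
For every pseudomanifold $X$, perversity $\p$ and abelian group $M$, the cochain map
$$\theta\colon\tN^*_{\p}(X;M)\to\Nat\big(\gC_*^{D\p}(X;-),M\otimes-\big)$$
is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Write $P_U=\gC_*^{D\p}(U;-)$ for $U$ open. The map $\theta$ commutes with restrictions. We check the hypotheses of Lemma~\ref{lem:MV}.

(i) By (H1), the mapping cone of $P_{U\cap V}\to P_U\oplus P_V$ maps quasi-isomorphically to $P_{U\cup V}$. Both complexes are projective by Theorem~\ref{thm:proj}, so this is a homotopy equivalence. Hence $U\mapsto P_U^\sharp(M)$ has the property (B1). The resulting Mayer--Vietoris sequences are compatible with $\theta$, by naturality of homotopy fibres.

(ii) Both sides send disjoint unions to products.

(iii) For $N\cong\R^n$, the complex $P_N$ is homotopy equivalent to $h_\Z$ in degree $0$. Both cohomologies are $M$, in degree $0$, and $\theta$ induces the identity.

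(iv) Let $N$ be centred on the singular stratum $S$. The complexes $P_N$ and $P_{N'}$ are projective and belong to $\cT$. By Lemma~\ref{lem:alg}(b), $\theta$ induces a commutative square
$$\begin{array}{ccc}
\crH^k_{\p}(N;M)&\longrightarrow&\gH_k^{D\p}(N;-)^\sharp(M)\\
\big\downarrow&&\big\downarrow\\
\crH^k_{\p}(N';M)&\longrightarrow&\gH_k^{D\p}(N';-)^\sharp(M),
\end{array}$$
whose lower arrow is bijective by assumption. We apply (B2) and (H2). If $k\leq\p(S)$, both vertical arrows are bijective. If $k>\p(S)$, both groups of the upper line are zero.
\end{proof}

Let $X$ be compact and $\Z$-oriented. By (B4), the formula $(\omega\frown[X])\otimes\xi\mapsto\varepsilon(\omega\frown\xi)$ defines the \emph{intersection pairing}
$$\gH_{n-k}^{\p}(X;M)\otimes\gH_k^{D\p}(X;G)\to M\otimes G.$$
For $M=G=R$, its composite with the product of $R$ is the pairing of \cite[Section 5.3]{ST}.

\begin{corollary}\label{cor:PD}
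Let $X$ be a compact pseudomanifold of dimension $n$. There are isomorphisms, natural in $M$,
$$\crH^k_{\p}(X;M)\cong H^k(M\otimes Q_{D\p})\cong\Nat\big(\gH_k^{D\p}(X;-),M\otimes-\big).$$
If $X$ is $\Z$-oriented, the adjoint of the intersection pairing is an isomorphism from $\gH_{n-k}^{\p}(X;M)$ to the last group.
\end{corollary}

\begin{proof}
The first isomorphism follows from Theorem~\ref{thm:theta}, Corollary~\ref{cor:Q} and the equality $h_Q^\sharp(M)=M\otimes Q$. The second one is Lemma~\ref{lem:alg}(b). Their composite is induced by $\theta$, so the last assertion follows from (B4).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Verdier duality over a commutative ring}\label{sec:rings}

\begin{quote}
We give a necessary and sufficient condition on the ring for each of the four duality maps separately. This contains Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{quote}

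The suspension $\Sigma L_m$ is a compact $\Z$-oriented pseudomanifold of dimension $4$, with two singular points. Its middle perversity $\overline1=D\overline1$ takes the value $1$ on both.

\begin{theorem}\label{thm:rings}
Let $R$ be a commutative ring. To each duality map, associate a condition on an integer $m$, as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
$\crC$&$\Ext^i_R(R[m],R)=0$ for all $i\geq1$.\\
$\crN$&$R[m]\to R[m]^{\vee\vee}$ is bijective and $\Ext^i_R(R[m]^\vee,R)=0$ for all $i\geq1$.\\
$\chi$&$\Ext^i_R(R/mR,R)=0$ for $i=1,2$.\\
$\crD$&$\Ext^i_R(R/mR,R)=0$ for all $i\geq1$.
\end{tabular}
\end{center}
If the condition holds for all $m\geq2$, the map is a quasi-isomorphism for every $R$-oriented pseudomanifold and every perversity. If it fails for some $m\geq2$, the map is not a quasi-isomorphism for $(\Sigma L_m,\overline1)$.
\end{theorem}

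We first translate the four maps into algebra. For a complex $P$ in $\cF$, consider
\begin{align*}
\iota_P&\colon P(R)^\vee\to D(P(R)),&\beta_P&\colon P(R)\to D(P(R)^\vee),\\
\mu_P&\colon P^\sharp(R)\to P(R)^\vee,&\delta_P&=\iota_P\circ\mu_P,
\end{align*}
where $\mu_P(\varphi)$ is the composite of $\varphi_R\colon P(R)\to R\otimes R$ with the product of $R$. This composite is $R$-linear, by naturality of $\varphi$ with respect to the multiplications by elements of $R$.

These four maps are natural in $P$ and compatible with chain homotopies. Their sources and targets preserve degreewise split exact sequences. So, for each of them, the class of complexes $P$ for which it is a quasi-isomorphism is closed under shifts, direct summands and homotopy equivalences. It also has the two-out-of-three property for degreewise split exact sequences.

\begin{lemma}\label{lem:translate}
Let $X$ be $R$-oriented and $P=\gC_*^{\p}(X;-)$. The maps $\crC_{\p}$, $\chi_{D\p}$, $\crD_{D\p}$ are quasi-isomorphisms if, and only if, $\iota_P$, $\mu_P$, $\delta_P$ are, respectively. If $X$ is compact, the same is true for $\crN_{\p}$ and $\beta_P$.
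\end{lemma}

\begin{proof}
We have $\chi_{D\p}=\mu_P\circ\theta$. The result follows from Theorem~\ref{thm:theta}, (B4) and the factorizations \eqref{eq:C}, \eqref{eq:N}.
\end{proof}

\begin{lemma}\label{lem:cyclic}
For $P=h_\Z$, the maps $\iota_P$, $\beta_P$, $\mu_P$, $\delta_P$ are quasi-isomorphisms. For $P=h_{\Z/m}$, they are quasi-isomorphisms if, and only if, $m$ satisfies the condition associated to $\crC$, $\crN$, $\chi$, $\crD$, respectively.
\end{lemma}

\begin{proof}
The case of $h_\Z$ is clear. For $P=h_{\Z/m}$, we have $P(R)=R[m]$, which settles the cases of $\iota_P$ and $\beta_P$. The map $\mu_P\colon R/mR\to R[m]^\vee$ sends $r$ to the multiplication by $r$. Consider the exact sequences
$$0\to R[m]\to R\xrightarrow{m}mR\to0\qquad\text{and}\qquad0\to mR\to R\to R/mR\to0.$$
The first one shows that $R\to R[m]^\vee$ has kernel $(mR)^\vee$ and cokernel $\Ext^1_R(mR,R)$. The second one shows that this cokernel is $\Ext^2_R(R/mR,R)$, and that the quotient of this kernel by $mR$ is $\Ext^1_R(R/mR,R)$. We get an exact sequence
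$$0\to\Ext^1_R(R/mR,R)\to R/mR\xrightarrow{\mu_P}R[m]^\vee\to\Ext^2_R(R/mR,R)\to0.$$
The same two sequences give $\Ext^i_R(R[m],R)\cong\Ext^{i+2}_R(R/mR,R)$ for $i\geq1$. The assertions on $\mu_P$ and $\delta_P$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
\emph{Sufficiency for $\crC$, $\chi$ and $\crD$.} Let $P=\gC_*^{\p}(X;-)$. By Theorem~\ref{thm:proj}, each $P_k$ is a summand of a direct sum of functors $h_\Z$ and $h_{\Z/m}$. The functors $F\mapsto F^\sharp(R)$ and $F\mapsto\Ext^i_R(F(R),R)$ send direct sums to products.

Under the condition for $\chi$, Lemma~\ref{lem:cyclic} thus shows that $\mu_P$ is an isomorphism of complexes. Under the condition for $\crC$, it shows that $\Hom_R(P_k(R),I^*)$ is a resolution of $P_k(R)^\vee$ for each $k$. As the double complex $\Hom_R(P_k(R),I^j)$ lies in the first quadrant, $\iota_P$ is a quasi-isomorphism. By the proof of Lemma~\ref{lem:cyclic}, the condition for $\crD$ is the conjunction of these two conditions. We conclude with Lemma~\ref{lem:translate}.

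\smallskip
\emph{Sufficiency for $\crN$.} Let $B(P)$ be the mapping cone of $\beta_P$. The functor $B$ preserves chain homotopies. By Lemma~\ref{lem:cyclic} and an induction on the number of non-zero terms, $B(P)$ is acyclic for every finite complex $P$.

Choose compact subsets $K_1\subset K_2\subset\cdots$ covering $X$, each in the interior of the next. The complexes $E(K_j)$ are projective by Theorem~\ref{thm:proj}. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:alg}(a), the map $E(K_{j+1})\to E(K_j)$ is therefore homotopic to a chain map which factors through a finite complex. Hence
$$B(E(K_{j+1}))\to B(E(K_j))$$
is zero in homology. This map is also surjective: $E(K_{j+1})(R)\to E(K_j)(R)$ is surjective, its linear dual is injective, and $D$ sends injections to surjections. The Milnor exact sequence \cite[Theorem 3.5.8]{We} now shows that $\varprojlim_jB(E(K_j))$ is acyclic. By (H3), this limit is the mapping cone of the second arrow of \eqref{eq:N}. The first arrow is a quasi-isomorphism by (B4).

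\smallskip
\emph{Necessity.} Let $P=\gC_*^{\overline1}(\Sigma L_m;-)$. The homology of $L_m$ with coefficients in $G$ is $G$, $G/mG$, $h_{\Z/m}(G)$, $G$ in degrees $0$ to $3$, naturally in $G$. By (H2), the cone on $L_m$ retains only the degrees $0$ and $1$. The Mayer--Vietoris sequence of the two cones gives
$$H_2P=0\qquad\text{and}\qquad H_3P\cong H_2(L_m;-)\cong h_{\Z/m}.$$
So $\gd\colon P_3\to Z_2P$ is onto. Its target is projective by Lemma~\ref{lem:alg}(c), hence there is a retraction $P_3\to Z_3P$. As $H_3P$ is projective, $Z_3P\to H_3P$ has a section. The resulting maps $H_3P\to P_3\to H_3P$ make $h_{\Z/m}$, placed in degree $3$, a direct summand of the complex $P$.

Suppose that one of the duality maps is a quasi-isomorphism for $(\Sigma L_m,\overline1)$. By Lemma~\ref{lem:translate}, the corresponding algebraic map is one for $P$, hence also for $h_{\Z/m}$. By Lemma~\ref{lem:cyclic}, the associated condition holds for $m$.
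\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Torsion and the peripheral complex}\label{sec:torsion}

\begin{quote}
For a compact pseudomanifold, the failure of all the previous dualities is located in the torsion of $Q_{\p}$. We relate this torsion to the peripheral complex and prove Theorem~\ref{thm:D}.
\end{quote}

Let $X$ be compact, $Q=Q_{\p}$, and let $T=T_{\p}$ be the subcomplex of torsion elements of $Q$. It is well defined up to homotopy equivalence. As in \cite{ST}, we denote by $\crR^*_{D\p}(X;\Z)$ the cohomology of the mapping cone of $\chi_{D\p}$.

\begin{proposition}
There is an isomorphism $\crR^k_{D\p}(X;\Z)\cong H^{k+1}(T_{\p})$. If $X$ is $\Z$-oriented, $\crD_{D\p}$ is a quasi-isomorphism over $\Z$ if, and only if, $T_{\p}$ is acyclic.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:theta} and Corollary~\ref{cor:Q}, we may replace $\chi_{D\p}$ by $\mu_{h_Q}\colon Q\to\Hom(\Hom(Q,\Z),\Z)$. This is the projection $Q\to Q/T$. The second assertion follows, since $\crC_{\p}$ is a quasi-isomorphism over $\Z$.
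\end{proof}

\begin{theorem}\label{thm:spaces}
Let $X$ be a compact $\Z$-oriented pseudomanifold, and let $\Phi$ be one of the maps $\crC_{\p}$, $\crN_{\p}$, $\chi_{D\p}$, $\crD_{D\p}$. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item The map $\Phi$ is a quasi-isomorphism over every commutative ring.
\item The map $\Phi$ is a quasi-isomorphism over $\Z[x]/(mx,x^2)$ for every prime power $m$.
\item The complex $T_{\p}$ is contractible.
\item The canonical map $\gC_*^{\p}(X;\Z)\otimes G\to\gC_*^{\p}(X;G)$ is a quasi-isomorphism for every abelian group $G$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:unbounded}
Let $m=\ell^s$ be a prime power and $R=\Z[x]/(mx,x^2)$. Let $C$ be a bounded complex of finite $\Z/m$-modules, on which $x$ acts by zero. If $C$ is not acyclic, then $DC$ has homology in infinitely many degrees.
\end{lemma}

\begin{proof}
Set $\gm=(\ell,x)$, so that $R/\gm=\F_\ell$. The mapping cone of the multiplication by $\ell$ on $C$ is $C\otimes^{\mathbf L}_\Z\F_\ell$. In the derived category of $\Z=R/xR$, hence in that of $R$, it is a non-zero direct sum of shifts of $\F_\ell$. If $DC$ had bounded homology, we would thus have $\Ext^i_R(R/\gm,R)=0$ for large $i$. The local ring $R_\gm$ would then be Gorenstein, hence Cohen--Macaulay \cite[Theorem 18.1]{Ma}. But it has dimension $1$, and its depth is $0$ since $\gm$ annihilates $\ell^{s-1}x\neq0$.
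\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
As $Q/T$ is free, there is a degreewise split exact sequence
$$0\to h_{Q/T}\to h_Q\to h_T\to0,$$
and $h_{Q/T}(G)=h_Q(\Z)\otimes G$. So (4) means that $h_T$ is acyclic. As this complex is projective, it is acyclic exactly when it is contractible. By the Yoneda lemma, this is (3).

By Lemma~\ref{lem:cyclic}, the maps $\iota$, $\beta$, $\mu$, $\delta$ are quasi-isomorphisms for $h_{Q/T}$, over any ring. By Lemma~\ref{lem:translate} and Corollary~\ref{cor:Q}, $\Phi$ is therefore a quasi-isomorphism if, and only if, the corresponding map for $h_T$ is one. This gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is trivial.

Suppose that (3) fails. Then $h_T(G)$ is not acyclic for some finitely generated group $G$. Since $h_T(\Z)=0$, we may take $G=\Z/m$ with $m$ a prime power. Let $R=\Z[x]/(mx,x^2)=\Z\oplus xR$, whose torsion subgroup is $xR\cong\Z/m$. Then
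$$C=h_T(R)=\Hom(T,\Z/m)\qquad\text{and}\qquad C^\vee=\Hom(C,\Z/m),$$
with $x$ acting by zero on both. The complex $C$ is not acyclic. Neither are $C^\vee$ and $T/mT$, because $\Hom(-,\Z/m)$ is an exact duality on finite $\Z/m$-modules.

For $P=h_T$, the maps $\iota_P$, $\beta_P$, $\delta_P$ have bounded sources, and their targets have unbounded homology by Lemma~\ref{lem:unbounded}. The source of $\mu_P$ is $R\otimes T=T\oplus(xR\otimes T)$, as a complex of abelian groups. The map $\mu_P$ vanishes on the second summand, since the elements of $C$ take their values in $xR$ and $x^2=0$. This summand is $T/mT$, which is not acyclic. So none of the four maps is a quasi-isomorphism, and (2) fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

\begin{quote}
We test the conditions of Theorem~\ref{thm:rings} on several classes of rings, and illustrate Theorem~\ref{thm:C} on a space whose integral intersection pairing is singular.
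\end{quote}

\begin{example}[\emph{Rings satisfying Theorem~\ref{thm:A}}]
If $R$ is an integral domain, has no additive torsion, or is an algebra over a field, then each $R[m]$ is $0$ or $R$, hence totally reflexive.

Let now $R$ be Gorenstein of dimension at most two. Its injective dimension is at most two, so $\Ext^i_R(R[m],R)\cong\Ext^{i+2}_R(R/mR,R)=0$ for $i\geq1$. Thus $R[m]^\vee\to D(R[m])$ is a quasi-isomorphism. Moreover $W\to DDW$ is a quasi-isomorphism for every finitely generated module $W$, because $R$ is a dualizing complex \cite[V.2]{Ha1}. Therefore $R[m]$ is totally reflexive. This applies for instance to $\Z[x,y]/(2x)$.
\end{example}

\begin{example}[\emph{A ring with eight elements for which all four maps fail}]
Let $R=\Z[x]/(4,2x,x^2)$, with maximal ideal $\gm=(2,x)$. We have $R[2]=\gm\cong\F_2^2$ and $\F_2^\vee\cong\gm$. So $R[2]^\vee\cong\F_2^4$ and $R[2]^{\vee\vee}\cong\F_2^8$, and the condition for $\crN$ fails. The map $R\to\gm^\vee$ goes from a set with $8$ elements to a set with $16$ elements. Its cokernel is both $\Ext^2_R(R/2R,R)$ and $\Ext^1_R(\F_2,R)$. Hence the conditions for $\chi$, $\crD$ and $\crC$ fail too. Over this ring, none of the four maps is a quasi-isomorphism for $\Sigma\R P^3$ with the middle perversity.
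\end{example}

\begin{example}[\emph{A Gorenstein ring of dimension three}]
Let
$$R=\Z[x,y,z,a,b,c]/(a^2,\ b^2,\ c^2,\ 2-ax-by-cz).$$
The quotient by the first three relations has no additive torsion, and the fourth relation differs there from $2$ by a nilpotent element. So the four relations form a regular sequence and $R$ is Gorenstein. Its reduced quotient is $\F_2[x,y,z]$. Thus $R$ has dimension $3$, and the maximal ideal $\gm=(2,x,y,z,a,b,c)$ has height $3$.

The element $abc$ is non-zero in $R/2R$, as one sees by setting $x=y=z=0$. It is annihilated by $\gm$; for instance $x\cdot abc=bc(ax+by+cz)=0$ in $R/2R$. So $R/\gm$ embeds in $R/2R$. As $R$ has injective dimension $3$, the module $\Ext^1_R(R[2],R)\cong\Ext^3_R(R/2R,R)$ surjects onto $\Ext^3_R(R/\gm,R)\neq0$. Hence $\crC_{\overline1}$ is not a quasi-isomorphism for $\Sigma\R P^3$.
\end{example}

\begin{example}[\emph{Rings satisfying Theorem~\ref{thm:B}}]
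The modules $\Ext^i_R(R/mR,R)$, $i\geq1$, vanish if $R$ is self-injective. By flat base change, they also vanish if $R$ is a flat algebra over $\Q$ or over some $\Z/N$. This includes all algebras over a field and rings such as $(\Z/4)[x_1,\dots,x_d]$. If $R$ is an integral domain in which $m\neq0$, then $\Ext^1_R(R/mR,R)\cong R/mR$. So Goresky--MacPherson duality holds for all oriented pseudomanifolds over an integral domain if, and only if, this domain contains a field.
\end{example}

\begin{example}[\emph{The Thom space of the tangent bundle of $S^2$}]
For this space $X$, the intersection form on $\gH_2^{\overline1}(X;\Z)\cong\Z$ is the multiplication by $2$, up to sign, see \cite[Example 6.4]{ST}. Let $Y$ be the disc bundle. By (H1) and (H2),
$$\gH_2^{\overline1}(X;G)=\Coker\big(H_2(\partial Y;G)\to H_2(Y;G)\big)=G/G[2],$$
where $G[2]=\{g\in G\mid 2g=0\}$. By naturality, the intersection pairing is $[a]\otimes[g]\mapsto\pm2a\otimes g$. The functor $G\mapsto G/G[2]$ is the cokernel of $h_{\Z/2}\to h_\Z$. So its natural transformations to $M\otimes-$ form the kernel of $M\to M/2M$, which is $2M$. The isomorphism of Theorem~\ref{thm:C} is thus
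$$\pm2\colon M/M[2]\xrightarrow{\ \cong\ }2M.$$
For $M=\Z$, the linear forms missed by the intersection pairing are the odd ones. They are exactly those which do not extend naturally to all coefficient groups.
\end{example}

\end{document}
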